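\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\per}{\operatorname{perm}}
\newcommand{\rk}{\operatorname{\mathbf{R}}}
\newcommand{\wrk}{\operatorname{\mathbf{WR}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The rank of the permanent tensor by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of Han and Song's theorem that the $5\times 5$ permanent tensor has rank $16$ in characteristic zero. The proof is one induction based on the rank--nullity theorem, and it shows that the $d\times d$ permanent tensor has rank $2^{d-1}$ over every field of characteristic different from two. The earlier proofs use a computer calculation or multigraded apolarity. The same induction shows that the tensor rank of every complex monomial equals its Waring rank.
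\end{abstract}
\maketitle

\section{Introduction}
Let $\Bbbk$ be a field and let $V=\Bbbk^d$, with standard basis $e_1,\dots,e_d$. A tensor in $V^{\otimes m}$ is \emph{simple} if it has the form $v_1\otimes\cdots\otimes v_m$. The \emph{tensor rank} $\rk(T)$ of $T\in V^{\otimes m}$ is the least number of simple tensors whose linear span contains $T$. For a complex symmetric tensor, allowing only the tensors $v^{\otimes m}$ gives the \emph{Waring rank} $\wrk(T)\ge\rk(T)$. We study the \emph{permanent tensor}
\[
\per_d=\sum_{\sigma\in\mathfrak S_d}e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(d)}\in V^{\otimes d}.
\]
Its rank counts the terms in a shortest formula for the permanent of a $d\times d$ matrix as a sum of products of linear forms, one form in each row.

When $\operatorname{char}\Bbbk\ne2$, the formula of Fischer \cite{Fis94} (see also Glynn \cite{Gly10})
\begin{equation}\label{eqn: Fischer}
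\per_d=\frac1{2^{d-1}}\sum_{\delta\in\{\pm1\}^d,\ \delta_1=1}\delta_1\cdots\delta_d\,(\delta_1e_1+\cdots+\delta_de_d)^{\otimes d}
\end{equation}
gives $\rk(\per_d)\le 2^{d-1}$. In 2011, Ranestad and Schreyer \cite{RS11} proved that $\wrk(\per_d)=2^{d-1}$.

The matching bounds for the tensor rank in characteristic zero came later. In 2016, Ilten and Teitler \cite{IT16} obtained $\rk(\per_3)=4$, and in 2025, J.~I.~Han, Ju, and Y.~Kim \cite{HJK25} obtained $\rk(\per_4)=8$ and $\rk(\per_5)\ge15$. In August 2026, J.~I.~Han and Song \cite{HS26} proved
\[
\rk(\per_5)=16.
\]
They subtract an arbitrary simple tensor from $\per_5$ and bound the rank of a $2500\times2500$ Koszul flattening of the difference by computer, in seven cases. In December 2026, K.~Han, Ju, T.~Kim, Y.~Kim, and Sim \cite[Theorem 3.3]{HJKKS26} proved without a computer that
\[
\rk(\per_d)=2^{d-1}
\]
over $\mathbb C$ for all $d$, and that the cactus rank has the same value. They use the multigraded apolarity lemma to pass to the ideal of a finite subscheme of a product of projective spaces. They then show that the bilinear pieces of the apolar ideal are base-point-free, choose general elements of these pieces as nonzerodivisors, and bound the growth of the multigraded Hilbert function by catalecticant ranks.

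The purpose of this paper is to give a simpler proof of the statement about tensor rank. We remove one tensor factor at a time and count dimensions. The argument uses no ideals, no general choices, and no extension of the field, and it relies on no earlier result. It does not address the cactus rank.

\begin{thmA}
Let $d\ge1$. Then $\rk(\per_d)\ge2^{d-1}$ over every field $\Bbbk$, with equality if $\operatorname{char}\Bbbk\ne2$. In particular, $\rk(\per_5)=16$ in characteristic zero.
\end{thmA}

Equality can fail in characteristic two: Ragel \cite{Rag26} showed that the rank over $\mathbb F_2$ is $2^d-d$.

\section{Slices and the substitution method}\label{sec: slices}
Write $[n]=\{1,\dots,n\}$. For a nonempty set $I\subseteq[d]$ with $m$ elements, let
\[
P_I=\sum e_{i_1}\otimes\cdots\otimes e_{i_m}\in V^{\otimes m},
\]
where $(i_1,\dots,i_m)$ runs over the orderings of $I$. Thus $P_{[d]}=\per_d$. For fixed $m$, the tensors $P_I$ involve disjoint sets of basis tensors, so they are linearly independent.

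For $j\in[d]$ and $m\ge1$, the $j$-th \emph{slice} is given by the linear map
\[
\partial_j:V\otimes V^{\otimes m}\to V^{\otimes m},\qquad v\otimes w\mapsto e_j^*(v)\,w,
\]
where $e_j^*(v)$ is the $j$-th coordinate of $v$. An ordering of $I\cup\{j\}$ that begins with $j$ continues with an ordering of $I$, so
\begin{equation}\label{eqn: slice P}
\partial_jP_{I\cup\{j\}}=P_I\qquad\text{for }j\notin I.
\end{equation}
Put $U=\la e_1,\dots,e_{d-1}\ra$. By the definition of $\partial_j$,
\begin{equation}\label{eqn: slice U}
\partial_j\big(U^{\otimes(m+1)}\big)\subseteq U^{\otimes m}\quad\text{for all }j,
\qquad
\partial_d\big(U^{\otimes(m+1)}\big)=0.
\end{equation}

Our argument is a form of the classical substitution method (see, e.g., \cite{AFT11}). That method removes summands from a decomposition, at the price of adding unknown multiples of some slices to the others. Here all the unknown terms will lie in $U^{\otimes m}$, and by \eqref{eqn: slice U} they disappear at the next application of $\partial_d$. We therefore work modulo $U^{\otimes m}$ throughout.

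The closest precedent is the standard induction for the rank of the W-state, the tensor of $x^{m-1}y$, which carries along an unknown multiple of $x^m$; see \cite[Appendix B.1]{KND23}, and \cite{GL24} for an extension to persistent tensors. Singling out one variable is also the starting point of the Waring rank bound of Carlini, Catalisano, and Geramita \cite{CCG12}.

\section{Proof of Theorem A}\label{sec: proof}
The following lemma is the lower bound, stated in a form suited to induction.

\begin{lemma}\label{lem: main}
Let $0\le m\le d-1$, and let $T_1,\dots,T_r\in V^{\otimes(m+1)}$ be simple tensors such that
\begin{equation}\label{eqn: hypothesis}
P_{I\cup\{d\}}\in\la T_1,\dots,T_r\ra+U^{\otimes(m+1)}
\quad\text{for all }I\subseteq[d-1]\text{ with }|I|=m.
\end{equation}
Then $r\ge\sum_{k=0}^m\binom{d-1}{k}$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, then $r\ge1$ because $P_{\{d\}}=e_d\notin U$. Let $m\ge1$. Write $T_l=v_l\otimes w_l$ with $w_l\in V^{\otimes m}$ simple, and put $W=\la w_1,\dots,w_r\ra$. Every $\partial_j$ maps $\la T_1,\dots,T_r\ra$ into $W$. We bound the kernel and the image of the natural map
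\[
\pi:W\to V^{\otimes m}/U^{\otimes m}.
\]

\emph{The kernel.} Apply $\partial_d$ to \eqref{eqn: hypothesis}. By \eqref{eqn: slice P} and \eqref{eqn: slice U}, we get $P_I\in W$ for all $I\subseteq[d-1]$ with $|I|=m$. These tensors are linearly independent and lie in $U^{\otimes m}$. Hence
\[
\dim\ker\pi\ge\binom{d-1}{m}.
\]

\emph{The image.} Let $J\subseteq[d-1]$ with $|J|=m-1$. Since $m-1<d-1$, there is some $j\in[d-1]\setminus J$. Applying $\partial_j$ to \eqref{eqn: hypothesis} with $I=J\cup\{j\}$ gives $P_{J\cup\{d\}}\in W+U^{\otimes m}$. Renumber the $w_l$ so that $\pi(w_1),\dots,\pi(w_s)$ is a basis of $\pi(W)$. Then
\[
P_{J\cup\{d\}}\in\la w_1,\dots,w_s\ra+U^{\otimes m}
\]
for every such $J$. This is \eqref{eqn: hypothesis} for $m-1$, so $s\ge\sum_{k=0}^{m-1}\binom{d-1}{k}$ by induction.

The lemma now follows from $r\ge\dim W=\dim\ker\pi+s$.
\end{proof}

The theorem is the last case of the lemma, combined with Fischer's formula.

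\begin{thmA}
Let $d\ge1$. Then $\rk(\per_d)\ge2^{d-1}$ over every field $\Bbbk$, with equality if $\operatorname{char}\Bbbk\ne2$. In particular, $\rk(\per_5)=16$ in characteristic zero.
\end{thmA}
\begin{proof}
Suppose that $\per_d=P_{[d]}$ lies in the span of $r$ simple tensors. They satisfy \eqref{eqn: hypothesis} for $m=d-1$, as the only set to consider is $I=[d-1]$. By Lemma~\ref{lem: main},
\[
r\ge\sum_{k=0}^{d-1}\binom{d-1}{k}=2^{d-1}.
\]
For $d=5$, this reads $r\ge1+4+6+4+1=16$.

For the upper bound, we verify \eqref{eqn: Fischer}. Take a basis tensor in which $e_j$ occurs $n_j$ times. Its coefficient on the right-hand side is the average of $\prod_{j=2}^d\delta_j^{n_j+1}$ over all choices of signs. This average is $1$ if $n_2,\dots,n_d$ are all odd, and $0$ otherwise. Since $n_1+\cdots+n_d=d$, the first case occurs exactly when every $n_j$ equals $1$.
\end{proof}

\section{On the tensor rank of monomials}
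We end with a second use of the same induction. In this section, let $V=\mathbb C^n$. For $\alpha\in\mathbb Z_{\ge0}^n$, put $|\alpha|=\alpha_1+\cdots+\alpha_n$, and let $P_\alpha\in V^{\otimes|\alpha|}$ be the sum of the basis tensors in which each $e_j$ occurs exactly $\alpha_j$ times. Up to a scalar, this is the symmetric tensor of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.

Let $a=(a_1,\dots,a_n)$ with $a_1\ge\cdots\ge a_n\ge1$. Carlini, Catalisano, and Geramita \cite{CCG12} proved that
\[
\wrk(P_a)=\prod_{j=1}^{n-1}(a_j+1).
\]
The tensor rank is known to take the same value when $n=2$ \cite{CCDJW10}. In general, the cactus rank is $\prod_{j=2}^n(a_j+1)$ by \cite[Theorem 1.1]{HJKKS26}, which determines the tensor rank when all the exponents are equal. The following statement covers all exponents.

\begin{proposition}\label{prop: monomial}
If $a_1\ge\cdots\ge a_n\ge1$, then over $\mathbb C$,
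\[
\rk(P_a)=\wrk(P_a)=\prod_{j=1}^{n-1}(a_j+1).
\]
\end{proposition}
\begin{proof}
By the formula for $\wrk(P_a)$, only the lower bound for $\rk(P_a)$ is needed. Put $c=a_n$ and $N=a_1+\cdots+a_{n-1}$. Let $Z_k\subseteq V^{\otimes k}$ be the span of the basis tensors with fewer than $c$ factors $e_n$, and let
\[
B_m=\{\beta\in\mathbb Z_{\ge0}^{n-1}\mid |\beta|=m,\ \beta_j\le a_j\text{ for all }j\}.
\]
We claim that if $0\le m\le N$ and $T_1,\dots,T_r\in V^{\otimes(m+c)}$ are simple tensors with
\begin{equation}\label{eqn: monomial}
P_{(\beta,c)}\in\la T_1,\dots,T_r\ra+Z_{m+c}\quad\text{for all }\beta\in B_m,
\end{equation}
then $r\ge|B_0|+\cdots+|B_m|$. The case $m=N$ is the desired bound, since $B_N=\{(a_1,\dots,a_{n-1})\}$ and $\sum_{k=0}^N|B_k|=\prod_{j=1}^{n-1}(a_j+1)$.

The claim holds for $m=0$ because $e_n^{\otimes c}\notin Z_c$. For $m\ge1$, define $w_l$ and $W$ as in Lemma~\ref{lem: main}, and let $\pi:W\to V^{\otimes(m+c-1)}/Z_{m+c-1}$ be the natural map.

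Applying $\partial_n$ to \eqref{eqn: monomial}, we find in $W$ a tensor $P_{(\beta,c-1)}+z_\beta$ for each $\beta\in B_m$, where $z_\beta$ involves only basis tensors with fewer than $c-1$ factors $e_n$. These tensors lie in $Z_{m+c-1}$. They are linearly independent because their components $P_{(\beta,c-1)}$ with exactly $c-1$ factors $e_n$ are. Hence $\dim\ker\pi\ge|B_m|$.

Let $\gamma\in B_{m-1}$. Since $m-1<N$, raising some coordinate $\gamma_j$ by one gives an element $\beta\in B_m$. Applying $\partial_j$ to \eqref{eqn: monomial} gives $P_{(\gamma,c)}\in W+Z_{m+c-1}$. Thus any subfamily of the $w_l$ that maps to a basis of $\pi(W)$ satisfies \eqref{eqn: monomial} for $m-1$. By induction, $\dim\pi(W)\ge|B_0|+\cdots+|B_{m-1}|$, and the claim follows from $r\ge\dim\ker\pi+\dim\pi(W)$.
\end{proof}

The method does not by itself bound the border rank. For $x_1^2x_2$, Proposition~\ref{prop: monomial} gives rank $3$, while the border rank is $2$. In particular, our proof leaves the following question of Han and Song unanswered.

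\begin{question}[\cite{HS26}]
Is $2^{d-1}$ also the border rank of the complex tensor $\per_d$ when $d\ge5$?
\end{question}

\end{document}
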